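\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\rB}{\mathrm B}
\newcommand{\rF}{\mathrm F}
\newcommand{\rU}{\mathrm U}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\arraystretch}{1.2}

\title{On the characters of a Sylow $2$-subgroup of $\rF_4(2^f)$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le, Magaard and Paolini parametrized and counted the irreducible characters of a Sylow $2$-subgroup of $\rF_4(2^f)$ with the aid of a computer. We give a short proof of their theorem which needs no machine computation. A Levi subgroup of type $\rB_2$ sorts the characters into six families, and each family is determined by the method of little groups.
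\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite Chevalley group over the field with $q=p^f$ elements, and let $U$ be a Sylow $p$-subgroup of $G$. Characters induced from $U$ are projective in every characteristic other than $p$, so a description of $\Irr(U)$ gives information on the decomposition numbers of $G$. A second reason to study $\Irr(U)$ is the question, going back to Higman \cite{Hig} in type $\mathrm A$, whether its size is a polynomial in $q$.

Both problems are hardest at bad primes. Lusztig \cite{Lus} found characters of degree $q/2$ in type $\rB_2$ for $p=2$; see also \cite[\S7]{BD}. Bradley and Goodwin \cite{BG} counted the conjugacy classes of $U$ at bad primes in all types of rank at most $4$ other than $\rF_4$. In type $\rF_4$, the characters for odd $p$ were obtained in \cite{GLMP}, building on \cite{HLM}, and coadjoint orbits are studied in \cite{Sur}. The case $p=2$ is the following theorem of Le, Magaard and Paolini \cite[Theorem 1.2]{LMP}, which we state with the parametrization that we shall construct.

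\begin{theorem}\label{thm:main}
Let $q=2^f$ with $f\ge1$, and let $U$ be a Sylow $2$-subgroup of $\rF_4(q)$. Then $\Irr(U)$ is the disjoint union of the six families parametrized in Propositions \ref{prop:F1}--\ref{prop:F6}. The parametrization expresses every irreducible character as induced from a linear character of an explicitly determined subgroup of $U$. Moreover,
\[
|\Irr(U)|=2q^8+4q^7+20q^6+46q^5-136q^4-16q^3+158q^2-94q+17.
\]
\end{theorem}

The proof in \cite{LMP}, which is the only earlier one known to us, divides $\Irr(U)$ into $190$ parts according to the root subgroups in the kernel. A GAP program reduces these parts to abelian cores and $211$ nonabelian cores. The latter fall into $14$ types, which are treated using a graph algorithm and further calculations.

We write instead $U=R\rtimes S$, where $R$ is the unipotent radical of the parabolic subgroup whose Levi subgroup $L$ has type $\rB_2$. This decomposition is preserved by the graph automorphism. More importantly, the whole of $L$ acts on $R$, and this identifies many cases which are not conjugate in $U$. Six families remain. Two of them are immediate, and the other four come down to three small systems of equations over $\F_q$. Some case distinctions are still needed, and all of them are written out. No result of \cite{LMP} is assumed.

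The tools are not new. We use the little group method of Wigner and Mackey, as is done for type $\rB_2$ in \cite[\S7]{BD}, and a special case of the reduction lemma of \cite{HLM}, whose short proof we include.

The argument also accounts for a phenomenon observed in \cite{LMP}. There the sizes of several families depend on the parity of $f$, through the numbers of roots of certain cubics, but the dependence cancels in the totals. Here cubics enter only through the polynomials $ar+br^2+cr^4$, with $(a,b,c)$ running over all of $\F_q^3$. Their roots are enumerated by a double count in which the parity of $f$ plays no part.

Section \ref{sec:prelim} contains the character theory we need and the relations of $U$. The six families are defined in Section \ref{sec:levi}. Section \ref{sec:little} collects three lemmas used to compute little groups, and Section \ref{sec:param} proves the theorem.

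\section{Preliminaries}\label{sec:prelim}

All characters are complex. We write $x^g=g^{-1}xg$ and ${}^gx=gxg^{-1}$. If $N\trianglelefteq H$ and $\lambda\in\Irr(N)$, then $\Irr(H\mid\lambda)$ is the set of irreducible characters of $H$ lying over $\lambda$, and $C_\lambda$ is the stabilizer of $\lambda$ in a subgroup $C$. By the Clifford correspondence \cite[Theorem 6.11]{Is}, induction is a bijection $\Irr(H_\lambda\mid\lambda)\to\Irr(H\mid\lambda)$.

\begin{lemma}[Little groups, {\cite[\S8.2]{Ser}}]\label{lem:little}
Let $H=N\rtimes C$ with $N$ abelian. Then $\Irr(H)$ is parametrized by the $C$-orbits of pairs $(\mu,\rho)$ with $\mu\in\Irr(N)$ and $\rho\in\Irr(C_\mu)$. The pair $(\mu,\rho)$ gives the character $\Ind_{NC_\mu}^H(\mu\rho)$, where $(\mu\rho)(nc)=\mu(n)\rho(c)$.
\end{lemma}

If $\rho$ is induced from a linear character $\psi$ of $D\le C_\mu$, then this character is
\begin{equation}\label{eq:mono}
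\Ind_{ND}^H(\mu\psi),\qquad\text{with $\mu\psi$ linear.}
\end{equation}

To record numbers and degrees together, fix a real number $s$ and put
\[
\zeta(\cF)=\sum_{\chi\in\cF}\chi(1)^s,\qquad \tau=q^s,\qquad \omega=2^{2-s},\qquad v=q-1 ,
\]
where $\cF$ is any set of characters. Thus $\tau^i\omega^j$ stands for $4^j$ characters of degree $q^i/2^j$. In Lemma \ref{lem:little}, call $|C:C_\mu|^{s-1}\zeta(\Irr(C_\mu))$ the \emph{weight} of $\mu$. The sum of the weights over a $C$-stable subset of $\Irr(N)$ is the value of $\zeta$ on the characters lying over that subset. If $|C|=q^c$ and $C_\mu$ is abelian of order $2^jq^k$, the weight is
\begin{equation}\label{eq:wt}
(\tau/q)^c\,|C_\mu|^{2-s}=q^{2k-c}\tau^{c-k}\omega^j .
\end{equation}

The next lemma is a case of the reduction lemma in \cite[\S2]{HLM}.

\begin{lemma}\label{lem:cancel}
Let $H_0$ be a subgroup of index $q$ in $H$, with transversal $X$. Let $Z_0\le H_0\cap Z(H)$ and $\lambda\in\Irr(Z_0)$. Let $Y\le Z(H_0)$ have order $q$, with $Y\cap Z_0=1$ and $[Y,X]\subseteq Z_0$. Assume that the maps $y\mapsto\lambda([y,x])$, for $x\in X$, are distinct. Then inflation followed by induction is a bijection $\Irr(H_0/Y\mid\lambda)\to\Irr(H\mid\lambda)$.
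\end{lemma}

\begin{proof}
The subgroup $Y\times Z_0$ is normal in $H$. The conjugates of $1_Y\times\lambda$ under $X$ are all the $q$ extensions of $\lambda$ to it. So $1_Y\times\lambda$ has stabilizer $H_0$, and the Clifford correspondence applies.
\end{proof}

From now on $q=2^f$, and $U=\rU\rF_4(q)$ is the product of the root subgroups $X_i=\{x_i(t)\mid t\in\F_q\}$ of the positive roots $\alpha_1,\dots,\alpha_{24}$. We number these as in \cite{LMP}. Their coefficients on the simple roots are as follows, with the long roots above the short ones.
\[
\begin{array}{cccccccccccc}
1&2&5&9&11&14&16&18&20&22&23&24\\
1000&0100&1100&0120&1120&1220&0122&1122&1222&1242&1342&2342\\ \hline
4&3&7&6&10&13&8&12&15&17&19&21\\
0001&0010&0011&0110&0111&0121&1110&1111&1121&1221&1231&1232
\end{array}
\]
The graph automorphism $\sigma$ interchanges the two root subgroups in each column \cite[\S12.3]{Car}. In characteristic $2$, Chevalley's commutator formula \cite[\S5.2]{Car} gives the relations in Table \ref{tab:rel}. All other pairs of root subgroups commute. Every assertion below that a product of root subgroups is a subgroup, or is normal or abelian, is read from this table.

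\begin{table}[ht]
\[
\begin{array}{|l|c||l|c|}
\hline
\multicolumn{4}{|c|}{[x_i(r),x_j(t)]=x_k(rt)}\\ \hline
(i,j)&k&(i,j)&k\\ \hline
(1,2)&5&(4,3)&7\\
(1,9)&11&(4,6)&10\\
(1,16)&18&(4,8)&12\\
(2,11),\ (5,9)&14&(3,10),\ (7,6)&13\\
(2,18),\ (5,16)&20&(3,12),\ (7,8)&15\\
(9,18),\ (11,16)&22&(6,12),\ (10,8)&17\\
(2,22),\ (9,20),\ (14,16)&23&(3,17),\ (6,15),\ (13,8)&19\\
(1,23),\ (5,22),\ (11,20),\ (14,18)&24&(4,19),\ (7,17),\ (10,15),\ (13,12)&21\\ \hline
\end{array}
\]
\[
\begin{array}{|l|l||l|l||l|l|}
\hline
\multicolumn{6}{|c|}{[x_i(r),x_j(t)]=x_k(rt)\,x_l(rt^2)}\\ \hline
(i,j)&k,l&(i,j)&k,l&(i,j)&k,l\\ \hline
(2,3)&6,9&(11,4)&15,18&(5,13)&17,23\\
(5,3)&8,11&(1,10)&12,20&(11,10)&19,23\\
(1,6)&8,14&(14,4)&17,20&(18,6)&21,23\\
(2,7)&10,16&(1,13)&15,22&(2,15)&17,24\\
(9,4)&13,16&(14,7)&19,22&(9,12)&19,24\\
(5,7)&12,18&(20,3)&21,22&(16,8)&21,24\\ \hline
\end{array}
\]
\caption{The commutator relations of $U$.}\label{tab:rel}
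\end{table}

We write $X_{i,j,\dots}$ for $X_iX_j\cdots$, and keep this notation in quotients. Let $\phi(r)=(-1)^{\Tr(r)}$, where $\Tr\colon\F_q\to\F_2$ is the trace. A linear character $\mu$ of a product of root subgroups has \emph{coordinates} $a_i\in\F_q$, defined by $\mu(x_i(r))=\phi(a_ir)$. Its \emph{support} is $\{i\mid a_i\ne0\}$. Since $\phi(r)=\phi(r^2)$,
\begin{equation}\label{eq:phi}
\phi(br+cr^2)=1\ \text{ for all }r\in\F_q\quad\Longleftrightarrow\quad b^2=c .
\end{equation}

We use Lemma \ref{lem:cancel} in subquotients of $U$ obtained by deleting or factoring out root subgroups. Suppose that $X_k$ is central in such a group and that we consider characters with $a_k\ne0$. Suppose also that $x_i$ occurs on the right of no surviving relation, and that the only surviving relation with $x_j$ on the left is $[x_i(r),x_j(t)]=x_k(rt)$. Then we may delete $X=X_i$ and factor out $Y=X_j$. We call this \emph{cancelling $(i,j)$}. Each cancellation contributes a factor $\tau$ to $\zeta$.

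\section{Reduction by a Levi subgroup}\label{sec:levi}

Define
\begin{gather*}
S=X_{2,3,6,9},\qquad V=X_{1,5,8,11,14},\qquad V'=X_{4,7,10,13,16},\\
Z=X_{21,24},\qquad A=X_{12,15,17,19}\,X_{18,20,22,23}\,Z,\qquad R=VV'A .
\end{gather*}
Then $U=R\rtimes S$ and $S=\rU\rB_2(q)$. The subgroup $Z$ is central, $A$ is abelian and normal, $[R,A]\le Z$, and $R/A=V\times V'$ is abelian. The automorphism $\sigma$ preserves $S,Z,A,R$ and interchanges $V$ and $V'$.

Let $L$ be the standard Levi subgroup with simple roots $\alpha_2,\alpha_3$. It has a Borel subgroup $B=TS$, where $T$ is the split torus, and a Weyl group $W=\langle w_2,w_3\rangle$ of order $8$. We identify the elements of $W$ with fixed representatives in $L$. The simple reflections permute the indices of $A$ by
\[
w_2=(15\ 17)(18\ 20)(22\ 23),\qquad w_3=(12\ 15)(17\ 19)(20\ 22).
\]
So $L=\langle B,w_2,w_3\rangle$ normalizes $R$, $A$ and $Z$, and it acts $\F_q$-linearly on each factor of $A/Z=X_{12,15,17,19}\times X_{18,20,22,23}$. The eight groups $K(w)=S\cap S^w$, for $w\in W$, are
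\[
K_0=1,\qquad K_1=X_2,\qquad K_2=X_{2,6},\qquad K_3=X_{2,6,9},\qquad K_4=S
\]
and the images of $K_1,K_2,K_3$ under $\sigma$.

\begin{prop}\label{prop:orbits}
The $S$-orbits of nontrivial characters of $A/Z$ are represented, once each, by the characters ${}^h\lambda$ in the following list and the images under $\sigma$ of those in {\rm(c)}. The stabilizer of ${}^h\lambda$ in $S$ is ${}^hK$.
\begin{itemize}
\item[(a)] $\lambda$ has support $\{15,20\}$; $h=wg$, where $w\in W$ and $g$ runs over a transversal of $K(w)X_{6,9}$ in $S$; and $K=K(w)\cap X_{6,9}$.
\item[(b)] $\lambda$ has support $\{12,18\}$; $h=w\in W$; and $K=K(w)$.
\item[(c)] $\lambda$ has support $\{12\}$; $h=w\in W$ with $X_2\le K(w)$; and $K=K(w)$.
\end{itemize}
\end{prop}

\begin{proof}
The characters of each factor of $A/Z$ form a $4$-dimensional space, which has $n=(q+1)(q^2+1)$ lines. Let $\ell_i$ be the line of characters with support in $\{i\}$. The line $\ell_{12}$ is fixed by $B$ and $w_2$ but not by $w_3$. Its stabilizer is therefore the parabolic subgroup $P_2=\langle B,w_2\rangle$, of index $n$. Likewise $\ell_{18}$ has stabilizer $P_3=\langle B,w_3\rangle$. So the two sets of lines are $L/P_2$ and $L/P_3$.

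There are two double cosets in $\langle w_2\rangle\backslash W/\langle w_3\rangle$, represented by $1$ and $w_3w_2$. Hence $L$ has two orbits on $L/P_2\times L/P_3$, represented by $(\ell_{12},\ell_{18})$ and $(\ell_{15},\ell_{20})$. The first pair has stabilizer $B$, of index $(q+1)n$. The second orbit then has size $n^2-(q+1)n=q^2|L:B|$. The stabilizer of $(\ell_{15},\ell_{20})$ contains $TX_{6,9}$, and so equals it.

By the Bruhat decomposition, the elements $h$ in (a), (b) and (c) represent the $S$-orbits on $L/TX_{6,9}$, $L/B$ and $L/P_2$ respectively. In each case $S^h$ meets the subgroup $TX_{6,9}$, $B$ or $P_2$ in $K$. For (a), note that $X_{6,9}$ is central in $S$ and contains all $2$-elements of $TX_{6,9}$. Finally, $K$ fixes every character with the given support.
\end{proof}

As $R$ centralizes $A/Z$, the Clifford correspondence gives bijections
\begin{equation}\label{eq:cliff}
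\Irr(RK\mid\lambda)\longrightarrow\Irr(U\mid{}^h\lambda),\qquad \chi\longmapsto\Ind_{R\,{}^hK}^U({}^h\chi),
\end{equation}
which multiply degrees by $|S:K|$. We partition $\Irr(U)$ into the following families.
\begin{itemize}
\item $\cF_1$ consists of the characters which are nontrivial on both $X_{21}$ and $X_{24}$.
\item $\cF_2$ consists of those which are nontrivial on exactly one of $X_{21}$ and $X_{24}$.
\item $\cF_3$, $\cF_4$, $\cF_5$ consist of those lying over the orbits in (a), (b), (c) respectively, the images under $\sigma$ being included in $\cF_5$.
\item $\cF_6=\Irr(U/A)$.
\end{itemize}

\section{Determining little groups}\label{sec:little}

We shall meet the following three equations, with unknowns $r\in\F_q$ and $y\in\F_2$:
\[
(\mathrm E_1)\quad ar+br^2=0,\qquad
(\mathrm E_2)\quad ar+br^2=cy,\qquad
(\mathrm E_3)\quad ar+br^2+cr^4=0 .
\]
Put $\theta_i=\tau\sum m^{2-s}$, where the sum is over all choices of coefficients in $\F_q$, and $m$ is the number of solutions of $(\mathrm E_i)$. The third formula below is a small case of Delsarte's rank distribution \cite{Del}.

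\begin{lemma}\label{lem:theta}
We have
\begin{align*}
\theta_1&=q^2+2v\tau+v^2\tau\omega,\\
\theta_2&=q^2(v+\omega)+2vq\tau\omega+\tfrac12v^2q\tau(\omega+\omega^2),\\
\theta_3&=q^2+\tfrac13v(q^2+8)\tau+\tfrac12v^2(q+4)\tau\omega+\tfrac16v^2(q-2)\tau\omega^2 .
\end{align*}
\end{lemma}

\begin{proof}
The additive map $r\mapsto ar+br^2$ is zero for one pair $(a,b)$, bijective for $2v$ pairs, and two-to-one for the other $v^2$ pairs. This gives $\theta_1$. Equation $(\mathrm E_2)$ has twice as many solutions as $(\mathrm E_1)$ if $c$ is in the image of this map, and equally many otherwise. This gives $\theta_2$.

Let $n_j$ be the number of nonzero triples for which $(\mathrm E_3)$ has $2^j$ solutions, so that $n_0+n_1+n_2=q^3-1$. Each of the $v(q-2)/6$ additive subgroups $Y$ of order $4$ is the solution set for $v$ triples, given by the multiples of the additive polynomial $\prod_{u\in Y}(r+u)$. Thus $n_2=v^2(q-2)/6$. Each $r\ne0$ is a solution for $q^2-1$ nonzero triples, so $n_1+3n_2=v(q^2-1)$. Solving for $n_0$ and $n_1$ gives $\theta_3$.
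\end{proof}

Write the elements of $S$ as $g=x_2(t_2)x_3(t_3)x_6(t_6)x_9(t_9)$. The coordinates $t_2$ and $t_3$ are homomorphisms, and a subgroup on which either vanishes is abelian. The next lemma covers the nonabelian subgroups that we need.

\begin{lemma}\label{lem:S}
{\rm(a)} An irreducible character of $S$ with coordinates $a_6,a_9$ on the centre is induced from a linear character of $X_{2,6,9}\{x_3(t)\mid a_6t+a_9t^2=0\}$. We have $\zeta(\Irr(S))=\theta_1$.

{\rm(b)} Suppose that one of $t_2,t_3$ takes exactly two values on $D\le S$. Let $D_0$ be its kernel in $D$, and suppose that the other takes $m$ values on $D_0$. Then $D$ has $|D|/m$ linear characters, and its other irreducible characters are induced from linear characters of $D_0$. If $C_\mu=D$, then the weight of $\mu$ is \eqref{eq:wt} multiplied by $(\omega+m-1)/(m\omega)$.
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{lem:little} for $S=X_{2,6,9}\rtimes X_3$. In (b), the subgroup $D_0$ is abelian of index $2$. For $g\in D\setminus D_0$, the homomorphism $d\mapsto[d,g]$ maps $D_0$ onto $[D,D]$ with kernel $D_0\cap X_{6,9}$. So $|[D,D]|=m$. The remaining $|D|(m-1)/(4m)$ characters have degree $2$ and are induced from $D_0$, whence $\zeta(\Irr(D))=|D|(\omega+m-1)/(m\omega)$.
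\end{proof}

\begin{lemma}\label{lem:eqs}
The element $g\in S$ fixes a character of $V$ if and only if
\begin{equation}\label{eq:V}
a_{14}t_2=0,\qquad a_8t_3+a_{11}t_3^2=a_{14}t_9,\qquad a_8t_6+a_{14}t_6^2+a_{11}t_9=a_5t_2 .
\end{equation}
It fixes a character of $V'$ if and only if
\begin{equation}\label{eq:Vp}
a_{13}t_3=0,\qquad (a_{10}t_2+a_{13}t_6)^2=a_{16}t_2,\qquad (a_7t_3+a_{10}t_6+a_{13}t_9)^2=a_{16}t_9 .
\end{equation}
\end{lemma}

\begin{proof}
The group $S$ centralizes $X_{8,14}$ and $X_{13,16}$, and
\begin{align*}
x_{11}(r)^g&=x_{11}(r)\,x_{14}(rt_2),\\
x_5(r)^g&=x_5(r)\,x_8(rt_3)\,x_{11}(rt_3^2)\,x_{14}(rt_9),\\
x_1(r)^g&=x_1(r)\,x_5(rt_2)^g\,x_8(rt_6)\,x_{11}(rt_9)\,x_{14}(rt_6^2),\\
x_{10}(r)^g&=x_{10}(r)\,x_{13}(rt_3),\\
x_7(r)^g&=x_7(r)\,x_{10}(rt_2)^g\,x_{13}(rt_6)\,x_{16}(r^2t_2),\\
x_4(r)^g&=x_4(r)\,x_7(rt_3)\,x_{10}(rt_6)^g\,x_{13}(rt_9)\,x_{16}(r^2t_9).
\end{align*}
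Apply the character to these lines in turn and use \eqref{eq:phi}. An exponent $g$ on the right may be dropped once the earlier conditions hold.
\end{proof}

\section{The parametrization of $\Irr(\rU\rF_4(2^f))$}\label{sec:param}

We reduce each family to groups $N\rtimes C$ with $N$ abelian, and determine the little groups $C_\mu$. The word \emph{pairs} refers to the $C$-orbits of pairs $(\mu,\rho)$ in Lemma \ref{lem:little}. The character of $U$ attached to a pair is recovered by undoing the cancellations and, for $\cF_3$, $\cF_4$ and $\cF_5$, applying \eqref{eq:cliff}.

We begin with $\cF_1$. Cancel $(1,23)$, $(5,22)$, $(4,19)$ and $(7,17)$, in this order. What remains is $N\rtimes C$, where
\[
N=X_{12,15,16,18,20,21,24},\qquad C=(M\rtimes S)\times X_8,\qquad M=X_{10,11,13,14}.
\]

\begin{prop}\label{prop:F1}
The family $\cF_1$ is parametrized by the pairs with $a_{21}a_{24}\ne0$. Reduction modulo $M$ maps each $C_\mu$ isomorphically onto $S\times\langle x_8(a_{21}/a_{24})\rangle$, and
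\[
\zeta(\cF_1)=v^2\tau^9\omega\,\theta_1 .
\]
\end{prop}

\begin{proof}
The group $MS$ centralizes $X_{16}$, and $M$ permutes the $q^4$ values of $(a_{12},a_{15},a_{18},a_{20})$ regularly. So $(MS)_\mu$ is a complement to $M$ in $MS$. The element $x_8(t)$ only adds $a_{21}t+a_{24}t^2$ to $a_{16}$. This determines $C_\mu$, which has index $q^5/2$. There are $v^2q^5$ characters $\mu$, so $\zeta(\cF_1)=\tau^4\cdot v^2q^5\cdot(q^5/2)^{s-1}\cdot2\theta_1$.
\end{proof}

For $\cF_2$ we may assume, up to $\sigma$, that $a_{21}=0\ne a_{24}$. Factor out $X_{21}$ and cancel $(1,23)$, $(5,22)$, $(11,20)$ and $(14,18)$. What remains is $N\rtimes C$, where
\[
N=X_8\times N_0,\qquad N_0=X_{12,15,17,19,24},\qquad C=V'\rtimes S .
\]

\begin{prop}\label{prop:F2}
The characters in $\cF_2$ with $a_{24}\ne0$ are parametrized by the $S$-orbits of triples $(\nu,\nu',\rho)$, where $\nu\in\Irr(N_0)$ has $a_{24}\neq0$, $\nu'\in\Irr(V'/X_{16})$ and $\rho\in\Irr(S_\nu\cap S_{\nu'})$. We have
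\[
\zeta(\cF_2)=2v\tau^5\,(v\tau^3z_1+v\tau^2z_2+v\tau z_3+qz_4),
\]
where
\begin{align*}
z_1&=q^2\tau(1+v\omega),& z_3&=q\tau^2\bigl(1+(q^2-1)\omega\bigr),\\
z_2&=q^3\tau+vq\tau^2\omega,& z_4&=vq\tau^3\omega+vq\tau^2(v+\omega)+q^2\tau^2 .
\end{align*}
\end{prop}

\begin{proof}
The group $V'$ centralizes $N_0$. The central subgroup $X_{16}$ of $C$ permutes the $q$ extensions $\mu$ of $\nu$ to $N$ regularly, since $[x_{16}(t),x_8(r)]=x_{24}(tr^2)$. So reduction modulo $X_{16}$ maps $C_\mu$ isomorphically onto $(V'/X_{16})\rtimes S_\nu$. A second use of Lemma \ref{lem:little} gives the parametrization. The character attached to a triple has degree $q^5|S:S_\nu\cap S_{\nu'}|\,\rho(1)$.

By \eqref{eq:Vp}, a character $\nu'$ with support $\{13\}$, $\{10\}$ or $\{7\}$ has stabilizer $X_2$, $X_{3,9}$ or $X_{2,6,9}$ respectively. The $q$ characters with support in $\{4\}$ are fixed by $S$. These characters represent the $S$-orbits, because the last nonzero coordinate is invariant and $vq^3+vq^2+vq+q=q^4$.

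Fix $a_{24}\ne0$ and a representative $\nu'$ with $|S_{\nu'}|=q^k$. It remains to show that the $q^4$ characters $\nu$ have total weight $z_k$ in $N_0\rtimes S_{\nu'}$. The action of $S$ on $N_0$ is that on $V'$, with $12,15,17,19,24$ in place of $4,7,10,13,16$. So $S_\nu$ is given by
\[
a_{19}t_3=0,\qquad (a_{17}t_2+a_{19}t_6)^2=a_{24}t_2,\qquad (a_{15}t_3+a_{17}t_6+a_{19}t_9)^2=a_{24}t_9 .
\]
\begin{itemize}
\item In $X_2$ there are two solutions if $a_{17}\ne0$, and one otherwise.
\item In $X_{3,9}$ there are two solutions if $a_{19}\ne0$, and $q$ otherwise.
\item In $X_{2,6,9}$ there are $q$ solutions if $a_{17}=a_{19}=0$. Otherwise there are $2q$. Indeed, put $t_2=a_{24}r^2$ and $t_9=a_{24}u^2$. The equations become
\[
a_{19}t_6=a_{24}(r+a_{17}r^2),\qquad a_{17}t_6=a_{24}(u+a_{19}u^2),
\]
and they have a solution $t_6$, necessarily unique, exactly when $a_{17}r+a_{19}u\in\F_2$.
\item In $S$, if $a_{19}\ne0$ then $t_3=0$ and we get the same $2q$ solutions. If $a_{19}=0$, then $t_3,t_6$ are free and determine $t_9$. For $a_{17}\ne0$ the coordinate $t_2$ takes two values, and Lemma \ref{lem:S}(b) applies with $|D|=2q^2$ and $m=q$. For $a_{17}=0$ we have $t_2=0$, and the group is abelian of order $q^2$.
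\end{itemize}
By \eqref{eq:wt}, these four cases give $z_1,\dots,z_4$.
\end{proof}

For $\cF_3$, let $\lambda$ have support $\{15,20\}$, and let $K\le X_{6,9}$ be as in Proposition \ref{prop:orbits}(a), with $|K|=q^k$. Factor out of $RK$ the root subgroups of $A$ other than $X_{15}$ and $X_{20}$. The quotient is $N\rtimes C$, where
\[
N=X_{8,10,11,13,14,15,16,20}\,K,\qquad C=X_{1,4,5,7}.
\]

\begin{prop}\label{prop:F3}
The set $\Irr(RK\mid\lambda)$ is parametrized by the $C$-orbits of extensions $\mu$ of $\lambda$ to $N$, and every $C_\mu$ is trivial. We have
\[
\zeta(\cF_3)=v^2\bigl((q^4+2q^3)\tau^8+2q^4\tau^7+(2q^5+q^4)\tau^6\bigr).
\]
\end{prop}

\begin{proof}
Suppose that $x_1(t_1)x_4(t_4)x_5(t_5)x_7(t_7)$ fixes $\mu$. Evaluating on $X_{10}$, $X_{11}$, $X_{16}$ and $X_8$ gives $t_1=0$, $t_4=0$, $t_5=0$ and $t_7=0$ respectively. So the $q^{6+k}$ extensions give $q^{2+k}$ characters of degree $q^4$. In Proposition \ref{prop:orbits}(a), the index $|S:K(w)X_{6,9}|$ is $q^2$ if $K(w)=1$, is $1$ if $K(w)=S$, and is $q$ otherwise. Hence $k=0,1,2$ for $q^2+2q$, $2q$ and $2q+1$ elements $h$ respectively. Now apply \eqref{eq:cliff}.
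\end{proof}

We treat $\cF_4$ and $\cF_5$ together. Let $\lambda$ have support $\{12,18\}$ or $\{12\}$, and put $\epsilon=\omega$ or $\epsilon=1$ accordingly. Up to $\sigma$, we have $K=K_k$ with $0\le k\le4$. Factor out of $RK$ the root subgroups of $A$ other than $X_{12}$ and $X_{18}$, and cancel $(4,8)$. Call the resulting group $H_k$. Its subgroup $X_{14}$ is central, and is a direct factor if $k=0$. We split according to the coordinate $a_{14}$.
\begin{itemize}
\item If $a_{14}=0$, we factor out $X_{14}$. This leaves $N\rtimes C$ with
\[
N=X_{5,10,11,12,13,16,18}\,(K\cap X_{2,6,9}),\qquad C=X_{1,7}\,(K\cap X_3).
\]
\item If $a_{14}\ne0$ and $k\ge1$, we cancel $(2,11)$. This leaves $N\rtimes C$ with
\[
N=X_{5,10,12,13,14,16,18}\,(K\cap X_6),\qquad C=X_{1,7}\,(K\cap X_{3,9}).
\]
\item If $a_{14}\ne0$ and $k=0$, we use the first decomposition with $N\times X_{14}$ in place of $N$.
\end{itemize}
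In every case $C$ is abelian.

\begin{prop}\label{prop:F45}
The set $\Irr(RK_k\mid\lambda)$ is parametrized by the pairs for these groups in which $\mu$ extends $\lambda$ and satisfies the stated condition on $a_{14}$. The little groups are given by \eqref{eq:first} and \eqref{eq:second} below. The number $e_k(\epsilon)=\zeta(\Irr(H_k\mid\lambda))$ is the sum of the two entries in the corresponding row of Table \ref{tab:e}, and
\begin{align*}
\zeta(\cF_4)&=v^2\tau\bigl(\tau^4e_0(\omega)+2\tau^3e_1(\omega)+2\tau^2e_2(\omega)+2\tau e_3(\omega)+e_4(\omega)\bigr),\\
\zeta(\cF_5)&=2v\tau\bigl(\tau^3e_1(1)+\tau^2e_2(1)+\tau e_3(1)+e_4(1)\bigr).
\end{align*}
\end{prop}

\begin{table}[ht]
\[
\begin{array}{|l|l|l|}
\hline
k&a_{14}=0&a_{14}\ne0\\ \hline
0&q^3\tau^2\epsilon&vq^3\tau^2\epsilon\\
1&q^3\tau^2(v+\epsilon)&vq^2\tau^3\epsilon\\
2&q^3\tau^2(q^2-1+\epsilon)&vq^2\tau^3(v+\epsilon)\\
3&q^4\tau^2(q^2-1+\epsilon)&vq^3\tau^3+v^2q\tau^4\\
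4,\ a_{18}\ne0&\tau^2(\theta_2+v\theta_3)+vq^4\tau^3&vq^4\tau^3+v^2\tau^5\\
4,\ a_{18}=0&\tau^2(q^2\theta_1+v\theta_3)+v^2q^3\tau^3&vq^4\tau^3+v^2q^2\tau^4\\ \hline
\end{array}
\]
\caption{The characters of $H_k$ lying over $\lambda$.}\label{tab:e}
\end{table}

\begin{proof}
The last two formulas follow from Proposition \ref{prop:orbits} and \eqref{eq:cliff}, so we need only compute the little groups. Write $g\in C$ as $\prod x_i(t_i)$ in increasing order, with $t_i=0$ if $X_i$ is not in $C$.

Let $a_{14}=0$. The conditions for $g$ to fix $\mu$, obtained by evaluating on the indicated root subgroups, are
\begin{equation}\label{eq:first}
\begin{array}{lll}
X_{16}:&a_{18}t_1=0,\\
X_{10}:&a_{12}t_1=a_{13}t_3,\\
X_5:&a_{11}t_3^2=a_{12}t_7+a_{18}t_7^2,\\
X_9:&a_{11}t_1=0&(k\ge3),\\
X_6:&a_{13}t_7=0&(k\ge2),\\
X_2:&a_5t_1+a_6t_3+a_9t_3^2+a_{10}t_7+a_{16}t_7^2=0&(k\ge1).
\end{array}
\end{equation}
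The first five involve only central commutators. Given these, the last follows from
\[
x_2(r)^g=x_2(r)\,x_5(rt_1)^g\,x_6(rt_3)^g\,x_9(rt_3^2)\,x_{10}(rt_7)\,x_{16}(rt_7^2).
\]

If $k\le3$, then $|C|=q^2$ and there are $q^{5+k}$ characters $\mu$. As $t_3=0$, we get $t_1=0$. The only possible nontrivial solution is $t_7=a_{12}/a_{18}$, for $a_{18}\ne0$. It is a solution exactly when $a_{10}=a_{16}t_7$ (if $k\ge1$) and $a_{13}=0$ (if $k\ge2$). This gives the first four entries of the left column, and also the right entry for $k=0$.

If $k=4$, then $|C|=q^3$ and the coordinates $a_2,a_5,a_6,a_9,a_{10},a_{11},a_{13},a_{16}$ vary. Suppose first that $a_{11}=a_{18}=0$. Then $t_7=0$ and $t_1=a_{13}t_3/a_{12}$. As $(a_6,a_9)$ varies, the last equation runs once through the equations $(\mathrm E_1)$ in $r=t_3$. The total weight is $q^5(\tau/q)^3\theta_1/\tau=q^2\tau^2\theta_1$. Now suppose that $(a_{11},a_{18})\ne(0,0)$, so that $t_1=0$.
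\begin{itemize}
\item If $a_{13}\ne0$, then $C_\mu=1$. The total weight is $vq^4\tau^3$ if $a_{18}\ne0$, and $v^2q^3\tau^3$ if $a_{18}=0$.
\item If $a_{13}=a_{11}=0$, then $t_7=ya_{12}/a_{18}$ with $y\in\F_2$. As $(a_6,a_9,a_{10})$ varies, the last equation runs once through the equations $(\mathrm E_2)$. The total weight is $\tau^2\theta_2$.
\item If $a_{13}=0\ne a_{11}$, put $t_7=r^2$. Then $t_3=br+cr^2$, where $b^2=a_{12}/a_{11}\ne0$ and $c^2=a_{18}/a_{11}$. The last equation becomes
\[
a_6b\,r+(a_{10}+a_6c+a_9b^2)\,r^2+(a_{16}+a_9c^2)\,r^4=0 .
\]
As $(a_6,a_{10},a_{16})$ varies, it runs once through the equations $(\mathrm E_3)$. The total weight is $v\tau^2\theta_3$.
\end{itemize}
This completes the left column.

Let $a_{14}\ne0$ and $k\ge1$. All commutators in $N\rtimes C$ are now central. Evaluating on $X_{16}$, $X_{10}$, $X_5$ and $X_6$ gives
\begin{equation}\label{eq:second}
a_{18}t_1=0,\qquad a_{12}t_1=a_{13}t_3,\qquad a_{14}t_9=a_{12}t_7+a_{18}t_7^2,\qquad a_{14}t_1=a_{13}^2t_7^2,
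\end{equation}
where the last equation is omitted if $k=1$. So $C_\mu$ is trivial except in the following cases.
\begin{itemize}
\item It has order $2$ if $k=1$ and $a_{18}\ne0$, or if $k=2$ and $a_{18}\ne0=a_{13}$.
\item It has order $q$ if $k=3$ and $a_{13}=0$, or if $k=4$ and $a_{13}\ne0=a_{18}$.
\item It has order $q^2$ if $k=4$ and $a_{13}=0$.
\end{itemize}
For $k=1,2,3,4$ we have $|C|=q^2,q^2,q^3,q^4$. There are $vq^4$ characters $\mu$ if $k=1$, and $vq^5$ otherwise. Formula \eqref{eq:wt}, with a factor $\tau$ for the cancellation of $(2,11)$, gives the right column.
\end{proof}

The last family consists of the characters of $U/A=(V\times V')\rtimes S$. If $\mu\in\Irr(V\times V')$ has $a_{13}=a_{14}=0$, let $J$ be the intersection of its support with $\{8,10,11,16\}$.

\begin{prop}\label{prop:F6}
The family $\cF_6$ is parametrized by the pairs for $(V\times V')\rtimes S$. The little group $S_\mu$ is given by \eqref{eq:V} and \eqref{eq:Vp}. It is abelian, or equal to $S$, or as in Lemma \ref{lem:S}{\rm(b)}. The number $\zeta(\cF_6)$ is the sum of the entries of Table \ref{tab:F6}.
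\end{prop}

\begin{table}[ht]
\[
\begin{array}{|l|l|}
\hline
\text{Characters }\mu&\text{Total weight}\\ \hline
a_{13}a_{14}\ne0&v^2q^4\tau^4\\
\text{exactly one of }a_{13},a_{14}\text{ is nonzero}&2vq^2\tau^3(q^2+v\tau)+2v^2\tau^3\theta_2\\ \hline
J=\emptyset&q^2\theta_1+2vq^4\tau+v^2q^2\tau^2\\
|J|=1&4vq^4\tau^2\\
J=\{8,11\}\text{ or }\{10,16\}&2v^3q^3\tau^2+2v^2q^2\tau^2(v+\omega)\\
J=\{8,10\}\text{ or }\{11,16\}&2v^2q^2\tau^3\\
J=\{8,16\}\text{ or }\{10,11\}&2v^2\tau^4\\
|J|=3&4v^3\tau^4\omega\\
|J|=4&v^4\tau^4(7\omega^2+\omega^3)/8\\ \hline
\end{array}
\]
\caption{The characters of $U/A$.}\label{tab:F6}
\end{table}

\begin{proof}
If $a_{13}a_{14}\ne0$, then $S_\mu=1$. For the second row we may assume, up to $\sigma$, that $a_{13}=0\ne a_{14}$. Then $t_2=0$, so $S_\mu$ is abelian. The group $X_2$ permutes the values of $a_{11}$ regularly, so we may take $a_{11}=0$ and multiply the weights by $q$. The equations become
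\[
a_{14}t_9=a_8t_3,\qquad a_8t_6+a_{14}t_6^2=0,\qquad (a_8a_{16}/a_{14})\,t_3+a_7^2t_3^2=a_{10}^2t_6^2 .
\]
If $a_8=0$, then $S_\mu$ is $X_3$ for $a_7=0$ and is trivial otherwise. This contributes $vq^2\tau^3(q^2+v\tau)$. If $a_8\ne0$, then $t_6=ya_8/a_{14}$ with $y\in\F_2$. As $(a_{16},a_7,a_{10})$ varies, the last equation runs once through the equations $(\mathrm E_2)$. This contributes $v^2\tau^3\theta_2$.

Now let $a_{13}=a_{14}=0$. Each $J$ accounts for $v^{|J|}q^4$ characters $\mu$, and the equations are
\[
a_8t_3=a_{11}t_3^2,\qquad a_{16}t_2=a_{10}^2t_2^2,\qquad a_8t_6+a_{11}t_9=a_5t_2,\qquad a_{10}^2t_6^2+a_{16}t_9=a_7^2t_3^2 .
\]
We solve them up to $\sigma$.
\begin{itemize}
\item If $J=\emptyset$, they say $a_5t_2=a_7t_3=0$. So $S_\mu$ is $S$, $X_{2,6,9}$, $X_{3,6,9}$ or $X_{6,9}$.
\item If $J=\{8\}$ or $\{11\}$, or if $J=\{8,11\}$ and $a_7\ne0$, then $t_3=0$ and $|S_\mu|=q^2$.
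\item If $J=\{8,11\}$ and $a_7=0$, then $t_3$ takes two values and $t_2$ is free. Lemma \ref{lem:S}(b) applies with $|S_\mu|=2q^2$ and $m=q$.
\item If $J=\{8,10\}$, then $S_\mu=X_9$. If $J=\{8,16\}$ or $\{10,11\}$, then $S_\mu=1$.
\item If $|J|=3$, then one of $t_2,t_3$ vanishes, and the other takes two values and determines $t_6,t_9$. So $|S_\mu|=2$.
\item If $|J|=4$, the first two equations allow two values for each of $t_2$ and $t_3$. Eliminating $t_9$ leaves
\[
a_{10}^2a_{11}t_6^2+a_8a_{16}t_6=a_5a_{16}t_2+a_7^2a_{11}t_3^2 .
\]
The left side maps $\F_q$ two-to-one onto a subgroup of index $2$. For a quarter of the pairs $(a_5,a_7)$, the right side lies in this subgroup for all four pairs $(t_2,t_3)$. Then Lemma \ref{lem:S}(b) applies with $|S_\mu|=8$ and $m=2$. Otherwise it does so for two pairs, and $|S_\mu|=4$. The total weight is $v^4\tau^4\bigl(\tfrac18\omega^2(\omega+1)+\tfrac34\omega^2\bigr)$.
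\end{itemize}
The entries of the table now follow from \eqref{eq:wt} and Lemma \ref{lem:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:F1}--\ref{prop:F6} parametrize the six families. Each group on which a parameter $\rho$ is defined is abelian, or is covered by Lemma \ref{lem:S}, or is identified with the direct product of $S$ and a group of order $2$. So $\rho$ is induced from a linear character of a specified subgroup $D$. By \eqref{eq:mono}, used twice for $\cF_2$, the corresponding character of $N\rtimes C$ is induced from a linear character of a specified subgroup. The remaining steps are inflations, inductions, conjugation by $h$ and the automorphism $\sigma$. Hence the character of $U$ is induced from a linear character of the preimage of that subgroup, transported by $h$ and $\sigma$ where these were used.

To count the characters, put $s=0$. Then $\tau=1$ and $\omega=4$, and Lemma \ref{lem:theta} gives
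\[
\theta_1=5v^2+4v+1,\qquad \theta_2=q(11v^2+13v+4),\qquad \theta_3=q\theta_1 .
\]
The sizes of the families are therefore the polynomials in $v$ with the following coefficients.
\[
\begin{array}{|c|rrrrrrrrr|}
\hline
&v^8&v^7&v^6&v^5&v^4&v^3&v^2&v&1\\ \hline
\cF_1&&&&&20&16&4&&\\
\cF_2&&&&20&78&84&28&2&\\
\cF_3&&2&14&38&50&32&8&&\\
\cF_4&2&16&69&180&238&144&32&&\\
\cF_5&&2&18&82&152&130&52&8&\\
\cF_6&&&3&42&136&146&70&14&1\\ \hline
\Irr(U)&2&20&104&362&674&552&194&24&1\\ \hline
\end{array}
\]
Substituting $v=q-1$ in the last row gives the stated polynomial.
\end{proof}

\begin{remark}
The coefficient of $\tau^i\omega^j$ in $\zeta(\cF_1)+\dots+\zeta(\cF_6)$, multiplied by $4^j$, is the entry for the degree $q^i/2^j$ in \cite[Table 2]{LMP}. For example, the term $v^4\tau^4\omega^3/8$ in Table \ref{tab:F6} gives the $8v^4$ characters of degree $q^4/8$ found there. They come from the linear characters of the nonabelian little groups of order $8$ in the case $|J|=4$.
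\end{remark}

\end{document}
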